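# A short proof that minimizers of causal variational principles have singular support

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finster and Schiefeneder proved, under hypotheses on how curves cross the light cone, that a minimizer of a causal variational principle is generically timelike or has support with empty interior. We give a short, self-contained proof using the Cauchy–Schwarz inequality and dominated convergence. It needs none of the hypotheses on curves, and it improves "empty interior" to "volume zero". In a separate final section, the same inequality is used to prove their conjecture that minimizers on the two-sphere have finite support for $\tau>\sqrt2$.

## 1. The theorem

Let $F$ be a compact smooth manifold. Let $D\in C^\infty(F\times F,\mathbb R)$ be symmetric, with $D(x,x)>0$ for all $x$. Put
$$
L=\max(0,D),\qquad I(x)=\{y\in F: D(x,y)>0\},
$$
and for finite signed measures $\mu,\nu$ write
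$$
\langle\mu,\nu\rangle=\iint L(x,y)\,d\mu(x)\,d\nu(y).
$$
Throughout, $\rho$ minimizes the action $\langle\rho,\rho\rangle$ among Borel probability measures on $F$. We write
$$
M=\operatorname{supp}\rho,\qquad E=\langle\rho,\rho\rangle .
$$
The minimizer is *generically timelike* if $D\ge0$ on $M\times M$ and the function $z\mapsto\int D(z,y)\,d\rho(y)$ is constant on $F$. Unless $\rho$ is mentioned, "volume zero" and "almost every" refer to Lebesgue measure in charts.

**Theorem 1.**

**(A)** *Suppose that $F$ is connected and that $F$ and $D$ are real analytic. Then $\rho$ is generically timelike or $M$ has volume zero.*

**(B)** *Suppose that some differential operator $\Delta$ of finite order on $F$ annihilates the constants and satisfies $\Delta_xD(x,y)<0$ whenever $y\in I(x)$. Then $M$ has volume zero.*

A set of volume zero has empty interior, so this contains the main theorem of [1] in both of its versions, which we now recall.

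### Previous results

Finster and Schiefeneder [1, Theorems 3.16 and 3.18] proved (A) and (B) with "empty interior" in place of "volume zero". They assume that whenever $D(x,\cdot)$ changes sign in every neighborhood of $y$, there is a smooth curve $\gamma$ from $x=\gamma(0)$ to $y$ with additional properties.

- In Theorem 3.16, the function $D(\gamma(s),y)$ must have nonzero derivative at $s=0$. Moreover, $D$ must equal $1$ on the diagonal.
- In Theorem 3.18, the function $D(\gamma(s),y)$ must change sign at $s=0$, and $D(\gamma(s),\gamma(s'))$ must depend only on $s-s'$ near $0$. For (A), the curve must be analytic near $0$. For (B), the zero must have finite order.

I know of no other proof of these theorems. Bilyk, Glazyrin, Matzke, Park and Vlasiuk [3] adapted the method to $p$-frame energies. Bäuml, Finster, Schiefeneder and von der Mosel [2] obtained finer results for one family of kernels on $S^2$, recalled in Section 4.

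Connectedness in (A) is tacit in [1], where the identity theorem is applied on all of $F$. It cannot be dropped there or here. Take two circles, with $D=1$ for points on the same circle and $D=-1$ otherwise. The hypotheses on curves are then vacuous, and the uniform measure is a minimizer of full support that is not generically timelike.

### What is new

The new step is Proposition 3, an identity that holds at almost every point of $M$ for every smooth $D$ as above. Parts (A) and (B) follow from it in a few lines.

The other ingredients are known. Lemma 2 is standard; see [4] and [1, Section 3.1]. The final integration (5) comes from [1, Lemma 3.21]. Estimate (4) expresses the classical principle that a positive semidefinite kernel inherits regularity from the diagonal; see [5]. All of these are proved below.

## 2. The proof

**Lemma 2.** *If $\nu$ is a finite real linear combination of Dirac masses at points of $M$, then*
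$$
\langle\nu,\rho\rangle=E\,\nu(F)\qquad\text{and}\qquad\langle\nu,\nu\rangle\ge0. \tag{1}
$$

*Proof.* First let $\nu$ be a signed measure with bounded density with respect to $\rho$, and put $\sigma=\nu-\nu(F)\rho$. For small $|\varepsilon|$, the measure $\rho+\varepsilon\sigma$ is a probability measure. Minimality therefore gives $\langle\sigma,\rho\rangle=0$ and $\langle\sigma,\sigma\rangle\ge0$. Hence
$$
\langle\nu,\rho\rangle=E\,\nu(F),\qquad
\langle\nu,\nu\rangle=\langle\sigma,\sigma\rangle+E\,\nu(F)^2\ge0 .
$$
For $x\in M$, the mass $\delta_x$ is the weak limit of the normalized restrictions of $\rho$ to shrinking balls about $x$. Since $L$ is continuous, (1) follows in the limit. ∎

For $x\in M$, the set $I(x)$ is a neighborhood of $x$. Thus $\rho(I(x))>0$ and $E=\langle\delta_x,\rho\rangle>0$. By (1), the Cauchy–Schwarz inequality applies to the measures $\nu$ of Lemma 2:
$$
\langle\nu,\delta_y\rangle^2\le\langle\nu,\nu\rangle\,L(y,y)\qquad\text{for all }y\in M. \tag{2}
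$$

**Proposition 3.** *For almost every $x\in M$, all derivatives of positive order of the smooth function*
$$
g_x(z)=\int_{I(x)}D(z,y)\,d\rho(y)
$$
*vanish at $z=x$.*

*Proof.* Fix a relatively compact ball $U$ in a chart and a multi-index $\alpha\ne0$. It suffices to show that $(\partial^\alpha g_x)(x)=0$ for almost every $x\in M\cap U$. We use the usual difference quotient at $x$,
$$
\nu_h=h^{-|\alpha|}\sum_{\beta\le\alpha}(-1)^{|\alpha-\beta|}\binom{\alpha}{\beta}\,\delta_{x+h\beta}.
$$
It has total mass zero, and $\int f\,d\nu_h\to\partial^\alpha f(x)$ as $h\to0$ whenever $f$ is smooth near $x$.

*The pointwise limit.* Let $\chi$ be the indicator function of $\{D>0\}$, so that $L=\chi D$. Translation is continuous in $L^1$. So for each $\beta\le\alpha$, as $h\to0$,
$$
\begin{aligned}
\mathbf 1_M(x+h\beta)&\to\mathbf 1_M(x)&&\text{in }L^1(U,dx),\\
\chi(x+h\beta,y)&\to\chi(x,y)&&\text{in }L^1(U\times F,\,dx\,d\rho(y)).
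\end{aligned}
$$
From now on, let $h\to0$ along a sequence for which these finitely many limits hold almost everywhere. A convergent sequence of zeros and ones is eventually constant. By Fubini's theorem, almost every $x\in M\cap U$ therefore has two properties:

- (a) Eventually, all the points $x+h\beta$ lie in $M$.
- (b) For $\rho$-almost every $y$, eventually $L(x+h\beta,y)=\chi(x,y)\,D(x+h\beta,y)$ for all $\beta\le\alpha$.

Fix such an $x$. By (b),
$$
\langle\nu_h,\delta_y\rangle\to\chi(x,y)\,\partial_x^\alpha D(x,y)\qquad\text{for $\rho$-almost every }y. \tag{3}
$$

*Domination.* By (a), after discarding finitely many $h$ we may apply (1) and (2) to $\nu_h$. The numbers $\langle\nu_h,\nu_h\rangle$ are difference quotients of $L$ of order $(\alpha,\alpha)$ at $(x,x)$. Near that point $L=D$ is smooth, so these numbers are bounded. By (2), there is a constant $C$ independent of $h$ with
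$$
|\langle\nu_h,\delta_y\rangle|\le C\qquad\text{for all }y\in M. \tag{4}
$$
Dominated convergence and (1) now give
$$
(\partial^\alpha g_x)(x)
=\int\chi(x,y)\,\partial_x^\alpha D(x,y)\,d\rho(y)
=\lim_h\,\langle\nu_h,\rho\rangle
=\lim_h E\,\nu_h(F)=0 .\qquad∎
$$

**Proof of Theorem 1.** Suppose that $M$ does not have volume zero, and choose $x\in M$ as in Proposition 3.

(B) The operator $\Delta$ has no term of order zero, and $\rho(I(x))>0$. This gives the contradiction
$$
0=(\Delta g_x)(x)=\int_{I(x)}\Delta_xD(x,y)\,d\rho(y)<0 .
$$

(A) Since $D$ is analytic and $F$ is compact, $g_x$ is analytic. Since $F$ is connected, $g_x$ is constant, with value $g_x(x)=\langle\delta_x,\rho\rangle=E$. Integrating against $\rho$ and using (1), we get
$$
E=\int_{I(x)}\int_F D(z,y)\,d\rho(z)\,d\rho(y)
\le\int_{I(x)}\int_F L(z,y)\,d\rho(z)\,d\rho(y)
=E\,\rho(I(x))\le E. \tag{5}
$$
As $E>0$, it follows that $\rho(I(x))=1$. Hence $\int D(\cdot,y)\,d\rho(y)=g_x$ is constant. Equality in (5) also gives $D=L$ almost everywhere with respect to $\rho\otimes\rho$, and so on all of $M\times M$ by continuity. Thus $\rho$ is generically timelike. ∎

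## 3. Comparison with the original proof

The proof in [1] shows that no point of $M$ lies on the boundary of the light cone of an interior point of $M$. It places a chain of points across that boundary, expands the Gram matrix, and finds a negative determinant. That determinant test is a form of (2). To contradict it, one needs a *lower* bound on the singularity of $L$ at the crossing, and the hypotheses on curves serve to provide and exploit this bound.

Here (2) is used only as an *upper* bound, to justify dominated convergence. Crossings are never examined, because at almost every $x$ they do not affect the limit (3). So there are no curves to construct and no orders of vanishing to compare, and one argument replaces the two separate Gram matrix arguments of [1, Lemmas 3.22–3.24].

The applications also become shorter. Let $F$ be the flag manifold of Hermitian $f\times f$ matrices of rank two with nonzero eigenvalues $1\pm\tau$, where $\tau>1$, and let
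$$
D(x,y)=\operatorname{Tr}\big((xy)^2\big)-\tfrac12(\operatorname{Tr}xy)^2 .
$$
In [1, Theorem 6.1], the dichotomy (A) for this example requires a long case analysis to construct the curves. Now it is immediate: $F$ is a $\mathrm U(f)$-orbit, hence compact, connected and analytic, and $D$ is a symmetric polynomial kernel with $D(x,x)=8\tau^2>0$.

## 4. A further use of (2): finite support on the sphere

This section is not needed for Theorem 1. The principal example of [1] is
$$
F=S^2,\qquad D(x,y)=2\tau^2(1+x\cdot y)\big(2-\tau^2(1-x\cdot y)\big),\qquad\tau\ge1 .
$$
For $\tau\le\sqrt2$, every minimizer is generically timelike [1, Corollary 5.1]. For $\tau>\sqrt2$, the support was conjectured to be finite [1, Conjecture 2.2]. It was proved in [2] that $M$ lies in finitely many analytic curves if $\tau>\sqrt3$, and has Hausdorff dimension at most $6/7$ if $\tau>\sqrt6$.

**Theorem 4.** *If $\tau>\sqrt2$, every minimizer on $S^2$ has finite support.*

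Step 1 of the proof passes to a finitely supported minimizer by means of finite rank and Carathéodory's theorem. Park [6] uses this device for the potentials $|P(x\cdot y)|^{a/b}$, with $P$ a polynomial. The use of the first harmonic in Case 1 is close to an argument in [2, Section 5].

*Proof.* After dividing by $2\tau^4$, we may assume that
$$
D=(t+1)(t-c)=t^2+(1-c)t-c,\qquad t=x\cdot y,\qquad c=1-\frac2{\tau^2}\in(0,1). \tag{6}
$$
Thus $L=D$ where $t>c$, and $L=0$ elsewhere.

**Step 1: $M$ lies in the minimum set of a finite sum.** Cover $M$ by finitely many subsets $N\subset M$ such that $L=D$ on $N\times N$. The polynomials of degree at most two form a space of dimension nine on $S^2$. So any ten points of such a set $N$ carry a nonzero signed measure $\nu$ that annihilates these polynomials. Then $\langle\nu,\nu\rangle=0$, and (2) gives $\langle\nu,\delta_y\rangle=0$ for all $y\in M$.

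It follows that the functions $L(x,\cdot)|_M$, for $x\in M$, span a finite-dimensional subspace of $C(M)$. They form a compact set, whose convex hull is compact by Carathéodory's theorem. Their $\rho$-average therefore lies in this convex hull, and by (1) the average is the constant $E$. So there are finitely many $y_i\in M$ and $w_i>0$ with $\sum w_i=1$ such that
$$
u=\sum_i w_i\,L(\cdot,y_i)\quad\text{equals $E$ on $M$.}
$$
The measure $\rho'=\sum w_i\delta_{y_i}$ has action $E$, so it is a minimizer. Differentiating the action of $(1-\varepsilon)\rho'+\varepsilon\delta_x$ at $\varepsilon=0^+$ gives $u(x)\ge E$ for every $x\in S^2$.

**Step 2: $M$ is finite.** Suppose not. Then there is an infinite set $X\subset M$ on which each function $x\mapsto x\cdot y_i-c$ has constant sign $+$, $0$ or $-$. Let $A$ be the set of indices with sign $+$, and put
$$
g=\sum_{i\in A}w_i\,D(\cdot,y_i).
$$
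On $X$ we have $g=u=E>0$, so $A$ is nonempty. On any circle in $S^2$, the function $g$ is a trigonometric polynomial of degree at most two. A nonzero polynomial of this kind has at most four zeros per period, counted with multiplicity.

*Case 1: no sign is $0$.* Then $g=u$ near each point of $X$, so these points are local minima of $g$. Take two of them that are distinct and not antipodal. Write them as $\gamma(\pm a)$, where
$$
\gamma(s)=m\cos s+v\sin s,\qquad 0<a<\pi/2,
$$
and $m,v$ are orthonormal. The function $g\circ\gamma-E$ vanishes to at least second order at $\pm a$. Hence
$$
g(\gamma(s))-E=\kappa\,(\cos s-\cos a)^2 ,
$$
because, if $\kappa$ is chosen so that the two sides agree at $s=0$, their difference has five zeros. Local minimality gives $\kappa\ge0$. So the Fourier coefficient of $\cos s$ is $-2\kappa\cos a\le0$.

By (6), however, this coefficient equals $(1-c)\sum_{i\in A}w_i\,(m\cdot y_i)$. This is positive, since
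$$
2\cos a\,(m\cdot y_i)=\gamma(a)\cdot y_i+\gamma(-a)\cdot y_i>2c>0\qquad(i\in A).
$$
We have a contradiction.

*Case 2: some index $j$ has sign $0$.* Then $X$ lies on the circle $\{x:x\cdot y_j=c\}$. Fix $x_0\in X$, put $e=x_0-cy_j$, and parametrize this circle by
$$
\gamma(s)=cy_j+e\cos s+(y_j\times e)\sin s .
$$
The function $g\circ\gamma-E$ has infinitely many zeros in a period, so it vanishes identically. By (6), its Fourier coefficient of $\cos s$ is
$$
\sum_{i\in A}w_i\,(e\cdot y_i)\,\big(2c\,(y_i\cdot y_j)+1-c\big). \tag{7}
$$
For $i\in A$ we have $e\cdot y_i=x_0\cdot y_i-c\,(y_i\cdot y_j)>c-c=0$. The triangle inequality through $x_0$ shows that the angle between $y_i$ and $y_j$ is less than $2\arccos c<\pi$. Hence $y_i\cdot y_j>2c^2-1$, and
$$
2c\,(y_i\cdot y_j)+1-c>4c^3-3c+1=(c+1)(2c-1)^2\ge0 .
$$
So (7) is positive, which is again a contradiction. ∎

## References

[1] F. Finster and D. Schiefeneder, *On the support of minimizers of causal variational principles*, Arch. Ration. Mech. Anal. **210** (2013), 321–364; arXiv:1012.1589.

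[2] L. Bäuml, F. Finster, D. Schiefeneder and H. von der Mosel, *Singular support of minimizers of the causal variational principle on the sphere*, Calc. Var. Partial Differential Equations **58** (2019), Article 205; arXiv:1808.09754.

[3] D. Bilyk, A. Glazyrin, R. Matzke, J. Park and O. Vlasiuk, *Energy on spheres and discreteness of minimizing measures*, J. Funct. Anal. **280** (2021), 108995; arXiv:1908.10354.

[4] G. Björck, *Distributions of positive mass, which maximize a certain generalized energy integral*, Ark. Mat. **3** (1956), 255–269.

[5] J. Buescu, A. C. Paixão and C. P. Oliveira, *Propagation of regularity and positive definiteness: a constructive approach*, Z. Anal. Anwend. **37** (2018), 1–24; arXiv:1802.07092.

[6] J. Park, *Finite-rank rigidity and Nash-curve discreteness for correlation potentials*, preprint (2026), arXiv:2610.40475.
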